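\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}

\title{Optimal High-dimensional Central Limit Theorems\\ under a Poincar\'e Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract:}
We consider normalized sums of $n$ independent random vectors in $\R^d$ that satisfy a Poincar\'e inequality with constant $\varpi$ relative to the covariance of the sum, which may be singular. We prove that the normal approximation error over rectangles is at most $C(\varpi\log^3(2d)/n)^{1/2}$, and that this order is attained for all $n$, $d$ and $\varpi\ge4$. In view of the recent proof of the Kannan--Lov\'asz--Simonovits conjecture, the worst-case error for i.i.d.\ log-concave vectors therefore has the exact order $\min\{1,(\log^3(2d)/n)^{1/2}\}$. For symmetric log-concave vectors we show that it has the exact order $\min\{1,\log^2(2d)/n\}$, and we give faster rates when more moments are Gaussian. We also obtain $p$-Wasserstein bounds that are linear in $p$, and a Cram\'er type moderate deviation bound without a $\log n$ term. The proofs rest on a dimension-free sub-exponential Gaussian coupling and on a splitting argument that converts couplings into bounds over rectangles without a logarithmic loss.

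\section{Introduction}

Let $X_1,\dots,X_n$ be independent centered random vectors in $\R^d$ with finite second moments. Put $W=n^{-1/2}\sum_{i=1}^nX_i$ and $\Sigma=\Cov(W)$, and let $Z\sim N(0,\Sigma)$. Our subject is
\[
\rho(W,Z)=\sup_{A\in\mathcal R}|P(W\in A)-P(Z\in A)|,
\]
where $\mathcal R$ is the class of rectangles $\prod_{j=1}^d[a_j,b_j]$. This quantity can be small even if $d$ is far larger than $n$; see \cite{CCK17}. Constant coordinates can be deleted, so we assume $\sigma_j:=\sqrt{\Sigma_{jj}}>0$ for all $j$. We impose nothing else on $\Sigma$. Its \emph{Gaussian width} is
\[
g=\E\max_{1\le j\le d}|Z_j|/\sigma_j,\qquad\text{so that}\qquad \sqrt{2/\pi}\le g\le\sqrt{2\log(2d)}.
\]

For i.i.d.\ log-concave summands, Fang and Koike \cite[Theorem 1.1]{FK} proved
\begin{equation}\label{eq:fk}
\rho(W,Z)\le C\sqrt{\varpi_r\frac{\log^2(dn)\log(2d)}{n}},
\end{equation}
where $r$ is the rank of $\Sigma$ and $\varpi_r$ is the largest Poincar\'e constant of an isotropic log-concave law on $\R^r$. The Kannan--Lov\'asz--Simonovits (KLS) conjecture, that $\varpi_r$ is bounded, has since been proved. See Bizeul, Klartag and Lehec \cite[Theorem 1.1]{BKL}, who build on a criterion of Song and Zhang, and Balasubramanian and Kasiviswanathan \cite{BK}. Thus there is a universal constant $\varpi_*$ such that
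\begin{equation}\label{eq:kls}
\Var h(X)\le\varpi_*\,\E|\Cov(X)^{1/2}\nabla h(X)|^2
\end{equation}
for every log-concave $X$ and every smooth $h$ with $\E h(X)^2<\infty$. Even so, \eqref{eq:fk} is known to be sharp only when $\log n=O(\log d)$. For fixed $d$, it misses the Berry--Esseen rate by a factor $\log n$.

Extra logarithms also appear in the recent bounds for general summands with unrestricted covariance, due to Lopes and Masini \cite{LM} and to Chernozhukov, Chetverikov, Kato and Koike \cite{CCKK}. If $\sigma_j=1$ and $|X_{ij}|\le B$, then \cite[Corollary 1]{CCKK} gives
\begin{equation}\label{eq:cckk}
\rho(W,Z)\le C\frac{Bg\log(ed)}{\sqrt n}\sqrt{1+\log_+\frac{\sqrt n}{B\sqrt{\log(ed)}}},
\end{equation}
and whether the last factor can be removed is posed there as a conjecture. For sub-exponential coordinates, which include the log-concave case, their bound has a further factor $\log(en)$. Aronow and Lopatto \cite{AL} obtain the optimal rate for bounded summands when $\Sigma$ is non-degenerate.

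In this paper we determine the worst-case error in the log-concave case for all $n$ and $d$. The upper bound needs neither log-concavity nor identical distributions, but only the following condition.

\begin{definition}[Poincar\'e condition]
We say that $X_1,\dots,X_n$ satisfy $(P_\varpi)$ if
\[
\Var h(X_i)\le\varpi\,\E|\Sigma^{1/2}\nabla h(X_i)|^2
\]
for every $i$ and every $C^1$ function $h:\R^d\to\R$ with bounded gradient.
\end{definition}

Log-concave i.i.d.\ vectors satisfy $(P_{\varpi_r})$, and hence $(P_{\varpi_*})$. Independent log-concave vectors with $\Cov(X_i)\preceq K\Sigma$ satisfy $(P_{K\varpi_*})$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n,d\ge1$. If $X_1,\dots,X_n$ satisfy $(P_\varpi)$, then
\begin{equation}\label{eq:main}
\rho(W,Z)\le Cg^2\sqrt{\frac{\varpi\log(2d)}{n}}\le 2C\sqrt{\frac{\varpi\log^3(2d)}{n}}.
\end{equation}
In particular, $\rho(W,Z)\le C'\sqrt{\log^3(2d)/n}$ for i.i.d.\ log-concave summands. Here $C$ and $C'$ are universal constants.
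\end{theorem}

The proof of \eqref{eq:main} does not use \eqref{eq:kls}, which enters only in the last assertion. Since $g^2\sqrt{\log(2d)}\le\sqrt2\,g\log(2d)$, the first bound is at least as strong as \eqref{eq:cckk} with its last factor deleted and $\sqrt\varpi$ in place of $B$. It is stronger when the width is small. Condition $(P_\varpi)$ is preserved by linear maps, so the theorem also covers polyhedra with $d$ facets in any ambient dimension.

For log-concave summands the rate improves if further moments are Gaussian.

\begin{theorem}\label{thm:high}
Let $k\ge2$ be an integer. Let $X_1,\dots,X_n$ be i.i.d.\ and log-concave, and suppose that all mixed moments of $X_1$ of order at most $k$ equal those of $Z$. Then
\[
\rho(W,Z)\le C_k\,g^2\left(\frac{\log(2d)}{n}\right)^{(k-1)/2}.
\]
In particular, $\rho(W,Z)\le C\log^2(2d)/n$ if $X_1$ is symmetric and log-concave.
\end{theorem}

Higher-order approximations over rectangles were studied by Koike \cite{Ko} for non-degenerate $\Sigma$. The next result shows that the width-free bounds above cannot be improved in any range of the parameters. Part (i) is a non-asymptotic counterpart of the exponential example discussed in \cite{FK}.

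\begin{proposition}\label{prop:lower}
There is a universal constant $c>0$ such that the following hold for all $n,d\ge1$.

(i) For every $\varpi\ge4$ there are i.i.d.\ vectors satisfying $(P_\varpi)$, and log-concave when $\varpi=4$, such that $\rho(W,Z)\ge c\min\{1,\sqrt{\varpi\log^3(2d)/n}\}$.

(ii) There are i.i.d.\ symmetric log-concave vectors with $\rho(W,Z)\ge c\min\{1,\log^2(2d)/n\}$.
\end{proposition}

The proof of Theorem \ref{thm:main} has two parts. First, we couple $W$ and $Z$ so that $u\cdot(W-Z)$ is sub-exponential at scale $\sqrt{\varpi/n}\,|\Sigma^{1/2}u|$ for every $u$. Such projected bounds were introduced in \cite{FK}, whose proof uses log-concavity to control high moments of Stein kernels. A Poincar\'e inequality controls only their second moments. We compensate by showing that a bounded smooth function of the sum cannot depend strongly on many of the summands.

Second, we apply the coupling to one half of the sum at a time. A failure of the coupling then matters only if the other half falls in a thin layer around the boundary of the rectangle. So it suffices that failures have small constant probability, rather than probability $1/n$, and this removes $\log n$. In dimension one, Mattner \cite{Ma} used a related convolution inequality. The accompanying induction is in the spirit of Bolthausen \cite{Bo}.

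The coupling also bounds the $p$-Wasserstein distance $\mathcal W_p(W,Z)$, that is, the infimum of $(\E|W-Z|^p)^{1/p}$ over all couplings.

\begin{theorem}\label{thm:wass}
Under $(P_\varpi)$ we have $\mathcal W_p(W,Z)\le Cp\sqrt{\varpi\tr(\Sigma)/n}$ for all $p\ge1$. Under the assumptions of Theorem \ref{thm:high} we have $\mathcal W_p(W,Z)\le C_kp^{k/2}n^{-(k-1)/2}\sqrt{\tr(\Sigma)}$ for all $p\ge1$.
\end{theorem}

For $p=2$, the first bound is due to Courtade, Fathi and Pananjady \cite{CFP}. For general $p$, \cite[Theorem 1.2]{FK} gives it with $p^2$ in place of $p$, assuming log-concavity and $\varpi_r\log^2(2r)=O(n)$. Linear growth in $p$ is necessary: if $d=1$ and $X_1$ is centered standard exponential, then $\mathcal W_p(W,Z)\ge cp/\sqrt n-C\sqrt p$. For one-dimensional bounds of this kind see Rio \cite{Rio}. For $\mathcal W_2$ bounds under moment matching see Fathi \cite{Fa}.

Our last result concerns relative errors. Inequalities between vectors are understood coordinatewise.

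\begin{theorem}\label{thm:md}
Assume $(P_\varpi)$. For $b\in\R^d$, set
\[
m_b=P(Z\not\le b),\qquad \ell_b=\log(2d/m_b),\qquad
\lambda_b=1+\min\Big\{\max_{j}\,(b_j/\sigma_j)_+,\ \sqrt{\ell_b}\Big\}.
\]
For every $A\ge1$ there is a constant $C_A$, depending only on $A$, such that
\[
\left|\frac{P(W\not\le b)}{P(Z\not\le b)}-1\right|\le C_A\,\lambda_b\,\ell_b\sqrt{\frac\varpi n}
\qquad\text{whenever}\qquad\lambda_b\,\ell_b\sqrt{\frac\varpi n}\le A.
\]
\end{theorem}

Take $b=(x,\dots,x)$ with $x\ge0$, and put $\overline\sigma=\max_j\sigma_j$ and $\underline\sigma=\min_j\sigma_j$. Since $m_b\ge P(N(0,1)>x/\overline\sigma)$, the relative error for $P(\max_jW_j>x)$ is at most
\[
C\Big(1+\frac x{\underline\sigma}\Big)\Big(\log(2d)+\frac{x^2}{\overline\sigma^2}\Big)\sqrt{\frac\varpi n}
\]
throughout the range of \cite[Theorem 1.3]{FK}. This removes from that theorem the $\log n$ term, a factor $\overline\sigma/\underline\sigma$, and log-concavity. For $d=1$ it is Cram\'er's classical rate $(1+x^3)/\sqrt n$. The version with $\ell_b^{3/2}$ in place of $\lambda_b\ell_b$ can also be deduced from Theorem \ref{thm:main} by the replication device of Chernozhukov and Chetverikov \cite{CC}.

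\begin{remark}
Condition $(P_\varpi)$ excludes discrete laws, so we do not settle the conjecture of \cite{CCKK} for arbitrary bounded summands. We also do not prove matching lower bounds for $k\ge4$ or for intermediate values of $g$.
\end{remark}

Section \ref{sec:2} states the coupling inequalities and derives Theorems \ref{thm:main}--\ref{thm:md} from them. The inequalities are proved in Section \ref{sec:3}, and the lower bounds in Section \ref{sec:4}.

\paragraph{Notations.}
The letters $C,c$ denote positive universal constants whose values may change. A subscript indicates dependence on a parameter. We write $L=\log(2d)$. The symbol $|\cdot|$ is the Euclidean norm (Hilbert--Schmidt for tensors), $|\cdot|_\infty$ is the maximum norm, and $\|Y\|_p=(\E|Y|^p)^{1/p}$. The standard normal density and distribution function are $\phi$ and $\Phi$, and $\bar\Phi=1-\Phi$. A scalar added to a vector is added to each coordinate.

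\section{Projected Wasserstein bounds}\label{sec:2}

It is convenient to absorb $n^{-1/2}$ into the summands. A finite sum $W=\sum_i\xi_i$ of independent centered vectors, with $\Cov(W)=\Sigma$, is called \emph{$\beta$-regular} if
\[
\Var h(\xi_i)\le\beta^2\,\E|\Sigma^{1/2}\nabla h(\xi_i)|^2
\]
for all $i$ and all $C^1$ functions $h$ with bounded gradient. Thus $(P_\varpi)$ is $\beta$-regularity with $\xi_i=X_i/\sqrt n$ and $\beta=\sqrt{\varpi/n}$.

By the chain rule, linear images of $\beta$-regular sums are $\beta$-regular. If $\Sigma$ has rank $r$, write $\Sigma=SS^\top$ with $S$ of size $d\times r$, and let $S^+$ be a left inverse of $S$. Then $\xi_i=SS^+\xi_i$ a.s., and $S^+W$ is $\beta$-regular with covariance $I_r$. We refer to this as \emph{whitening}.

\begin{theorem}\label{thm:c1}
Every $\beta$-regular sum $W$ can be coupled with $Z\sim N(0,\Sigma)$ so that
\[
\|u\cdot(W-Z)\|_p\le C\beta p\,|\Sigma^{1/2}u|\qquad\text{for all }u\in\R^d,\ p\ge1.
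\]
\end{theorem}

\begin{theorem}\label{thm:c2}
Under the assumptions of Theorem \ref{thm:high}, $W$ can be coupled with $Z\sim N(0,\Sigma)$ so that
\[
\|u\cdot(W-Z)\|_p\le C_k\,p^{k/2}n^{-(k-1)/2}|\Sigma^{1/2}u|\qquad\text{for all }u\in\R^d,\ p\ge1.
\]
\end{theorem}

These are proved in Section \ref{sec:3}. Theorem \ref{thm:c1} is to be compared with \cite[Theorem 2.1]{FK}, which assumes log-concavity and contains two further terms.

To apply them we need three lemmas. The first is a form of Nazarov's inequality \cite{Na}, and its proof follows \cite{CCK15}.

\begin{lemma}\label{lem:anti}
Let $Y$ be a centered Gaussian vector with unit variances, and let $b\in\R^d$. Then $M=\max_j(Y_j-b_j)$ has a density $q$ such that, for all $t\in\R$ and $\lambda\ge0$,
\[
q(t)\le1+\E|Y|_\infty,\qquad
q(t)\le(1+\lambda)P(M>t)+\sum_{j:\,b_j+t>\lambda}\phi(b_j+t).
\]
\end{lemma}

\begin{proof}
Let $J$ be the smallest maximizing index, and let $r_{jl}=\E Y_jY_l$. Then $q(t)=\sum_j\phi(b_j+t)G_j(t)$, where $G_j(t)$ is the probability that
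\[
Y_l-r_{jl}Y_j\le b_l-r_{jl}b_j+(1-r_{jl})t\quad\text{for all }l\ne j,
\]
with strict inequality for $l<j$. Each $G_j$ is non-decreasing, so $P(J=j,M>t)\ge G_j(t)\bar\Phi(b_j+t)$. Since $\phi(z)\le(1+z_+)\bar\Phi(z)$, we get
\[
\phi(b_j+t)G_j(t)\le\{1+(b_j+t)_+\}P(J=j,M>t).
\]
On $\{J=j,M>t\}$ we have $(b_j+t)_+\le|Y|_\infty$, which gives the first bound. For the second, use the display when $b_j+t\le\lambda$, and use $G_j\le1$ otherwise.
\end{proof}

The next lemma uses the following consequence of Talagrand's majorizing measure theorem \cite[Chapter 2]{Ta}. Let $(Y_t)$ be a finite centered Gaussian process, and suppose that $\|U_s-U_t\|_q\le K\sqrt q\,\|Y_s-Y_t\|_2$ for all $s,t$ and all $q\ge1$. Then $\E\max_{s,t}|U_s-U_t|\le CK\,\E\max_tY_t$.

\begin{lemma}\label{lem:chain}
Let $\sigma_j=1$ for all $j$, and let $\alpha\ge1$. If a random vector $V$ satisfies $\|u\cdot V\|_p\le\gamma p^\alpha|\Sigma^{1/2}u|$ for all $u\in\R^d$ and $p\ge1$, then $\E|V|_\infty\le C_\alpha\gamma gL^{\alpha-1/2}$.
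\end{lemma}

\begin{proof}
Put $V_0=Z_0=0$ and $p=2L$. Let $H$ be the event that $|V_j-V_l|\le e^2\gamma p^\alpha\|Z_j-Z_l\|_2$ for all $0\le j<l\le d$. Markov's inequality gives $P(H^c)\le d^2e^{-2p}\le d^{-2}$. By the Cauchy--Schwarz inequality, $\E[|V|_\infty1_{H^c}]\le2^\alpha\gamma$. Considering $q\le p$ and $q>p$ separately, we find
\[
\|(V_j-V_l)1_H\|_q\le e^2\gamma p^{\alpha-1/2}\sqrt q\,\|Z_j-Z_l\|_2,\qquad q\ge1.
\]
Talagrand's theorem, applied to $(V_j1_H)_{j=0}^d$, completes the proof.
\end{proof}

For a centered vector $W$ and a Gaussian vector $Z$ with the same mean and covariance, write
\[
\kappa(W)=\sup_{b}|P(W\le b)-P(Z\le b)|.
\]

\begin{lemma}[Splitting]\label{lem:split}
Let $\sigma_j=1$ for all $j$. Let $(W_1,Z_1)$ and $(W_2,Z_2)$ be independent pairs, where $W_a$ is centered, $Z_a\sim N(0,\Sigma_a)$ and $\Sigma_a=\Cov(W_a)\succeq\Sigma/4$. Suppose $W=W_1+W_2$ and $Z=Z_1+Z_2$, and put $\Delta_a=|W_a-Z_a|_\infty$. Then, for all $b\in\R^d$ and $\delta>0$,
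\begin{equation}\label{eq:sandwich}
P(Z\le b-2\delta)-\mathcal E\le P(W\le b)\le P(Z\le b+2\delta)+\mathcal E,
\end{equation}
where
\[
\mathcal E=Cg\sum_{a=1}^2\E[\Delta_a1_{\{\Delta_a>\delta\}}]+2\kappa(W_2)P(\Delta_1>\delta).
\]
Consequently, if $\E\Delta_1\le\eta$ and $\E\Delta_2\le\eta$, then for every $R\ge1$,
\begin{equation}\label{eq:rec}
\kappa(W)\le CRg\eta+\frac2R\,\kappa(W_2).
\end{equation}
\end{lemma}

\begin{proof}
Let $(U,U')$ be a pair independent of $Y$, and put $\Delta=|U-U'|_\infty$. Suppose that $P(Y\le z+t)-P(Y\le z)\le a_1t+a_0$ for all $z\in\R^d$ and $t\ge0$. If $U+Y\le b$ and $U'+Y\not\le b+\delta$, then
\[
\Delta>\delta,\qquad Y\le b-U,\qquad Y\not\le b-U-\Delta.
\]
Conditioning on $(U,U')$ therefore gives
\begin{equation}\label{eq:swap}
P(U+Y\le b)\le P(U'+Y\le b+\delta)+\E[(a_1\Delta+a_0)1_{\{\Delta>\delta\}}].
\end{equation}

The coordinates of $Z_a$ have standard deviations at least $1/2$, and $\E|Z_a|_\infty\le g$ by Jensen's inequality. By Lemma \ref{lem:anti}, we may take $(a_1,a_0)=(Cg,0)$ for $Y=Z_a$. Hence we may take $(a_1,a_0)=(Cg,2\kappa(W_2))$ for $Y=W_2$.

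Apply \eqref{eq:swap} with $(U,U',Y)=(W_1,Z_1,W_2)$, and then with $(U,U',Y)=(W_2,Z_2,Z_1)$. This gives the upper bound in \eqref{eq:sandwich}. Interchanging $U$ and $U'$ gives the lower bound. For \eqref{eq:rec}, take $\delta=R\eta$ and use Markov's inequality and Lemma \ref{lem:anti}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\rho(W,Z)\le\kappa((W,-W))$. The sum $(W,-W)$ in $\R^{2d}$ has the same regularity and the same width as $W$. So it suffices to show that every $\beta$-regular sum in $\R^d$ satisfies
\begin{equation}\label{eq:claim}
\kappa(W)\le K\beta g^2\sqrt L
\end{equation}
for a universal constant $K\ge5$. We use induction on the number of summands. By rescaling, we may assume $\sigma_j=1$ for all $j$.

If $\beta^2L>1/8$, the right side of \eqref{eq:claim} exceeds $1$. This covers the case of one summand, in which $\beta\ge1$.

Suppose $\beta^2L\le1/8$. The covariance matrices $K_i$ of the whitened summands satisfy $\sum_iK_i=I_r$ and $K_i\preceq\beta^2I_r$. For independent random signs $\varepsilon_i$, the matrix Khintchine inequality \cite[Theorem 4.1.1]{Tr} gives
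\[
\E\Big\|\sum_i\varepsilon_iK_i\Big\|_{op}\le\Big(2\log(2r)\Big\|\sum_iK_i^2\Big\|_{op}\Big)^{1/2}\le\beta\sqrt{2L}\le\frac12.
\]
So the summands can be divided into two non-empty groups whose sums $W_1,W_2$ have covariances $\Sigma/4\preceq\Sigma_a\preceq\Sigma$. Each $W_a$ is $2\beta$-regular and has width at most $2g$.

Couple $W_1$ and $W_2$ independently by Theorem \ref{thm:c1}. Lemma \ref{lem:chain} gives $\E\Delta_a\le C\beta g\sqrt L$, and the induction hypothesis gives $\kappa(W_2)\le8K\beta g^2\sqrt L$. By \eqref{eq:rec} with $R=32$,
\[
\kappa(W)\le(C_0+K/2)\beta g^2\sqrt L,
\]
where $C_0$ is universal. The choice $K=\max\{5,2C_0\}$ closes the induction. The last assertion of the theorem follows from \eqref{eq:kls}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
As above, it suffices to prove $\kappa(W)\le K_kg^2(L/n)^{(k-1)/2}$ when $\sigma_j=1$ for all $j$. For $n=1$ this holds if $K_k$ is large.

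For $n\ge2$, split the sum into groups of sizes $\lfloor n/2\rfloor\ge n/3$ and $\lceil n/2\rceil<n$. Theorem \ref{thm:c2} and Lemma \ref{lem:chain} give $\E\Delta_a\le C_kg(L/n)^{(k-1)/2}$. By induction, $\kappa(W_2)\le2^{(k-1)/2}K_kg^2(L/n)^{(k-1)/2}$. Now apply \eqref{eq:rec} with $R=2^{k+2}$, and take $K_k$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wass}]
For $p\ge2$ we have $\|W-Z\|_p^2\le\sum_j\|W_j-Z_j\|_p^2$. Apply Theorems \ref{thm:c1} and \ref{thm:c2} to the coordinate vectors. The case $p<2$ follows from the case $p=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:md}]
Assume $\sigma_j=1$ for all $j$. Put $\beta=\sqrt{\varpi/n}$, $\Theta=\beta\lambda_b\ell_b\le A$ and $p=2\ell_b$.

Suppose first that $\beta^2L\le1/8$, and split $W$ as in the proof of Theorem \ref{thm:main}. Theorem \ref{thm:c1} gives $\|\Delta_a\|_p\le Cd^{1/p}\beta p\le C_1\beta\ell_b$. With $\delta=eC_1\beta\ell_b$, we obtain
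\[
P(\Delta_a>\delta)\le e^{-p}\le\frac{m_b}{2d},\qquad \E[\Delta_a1_{\{\Delta_a>\delta\}}]\le\frac{\delta m_b}{2d}.
\]
Using \eqref{eq:claim} for $W_2$ and $g\le\sqrt{2L}$, we see that \eqref{eq:sandwich} holds with $\mathcal E\le C\beta\ell_bm_b$.

If $\beta^2L>1/8$, couple $W$ itself by Theorem \ref{thm:c1}. The same estimate gives \eqref{eq:sandwich} with $\mathcal E=m_b/(2d)\le C\beta m_b$.

Let $Q(t)=P(Z\not\le b+t)$. In both cases we have shown that
\[
Q(2\delta)-C\Theta m_b\le P(W\not\le b)\le Q(-2\delta)+C\Theta m_b.
\]
Note that $\delta\le CA$. Apply Lemma \ref{lem:anti} with $\lambda=\max_j(b_j)_++2\delta$, and again with $\lambda=\sqrt{2\ell_b}$, for which $d\phi(\lambda)\le m_b$. Together these give
\[
|Q'(t)|\le C_A\lambda_b\{Q(t)+m_b\}\quad\text{for a.e.\ }t\in[-2\delta,2\delta].
\]
Since $Q(0)=m_b$ and $\lambda_b\delta\le C\Theta\le CA$, Gronwall's inequality yields $|Q(\pm2\delta)-m_b|\le C_A\Theta m_b$.
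\end{proof}

\section{Proof of Theorems \ref{thm:c1} and \ref{thm:c2}}\label{sec:3}

By whitening, we may assume that $W=\sum_i\xi_i$ takes values in $\R^r$ with $\Sigma=I_r$, and that $|u|=1$. Let $G\sim N(0,I_r)$ be independent of the summands. For $m\in(0,1]$ we always write
\[
\ell=2+\log(1/m).
\]

Two inequalities will be used repeatedly. If $0\le\varphi\le1$ is a random variable, H\"older's inequality and the bound $m^{-1/\ell}\le e$ give
\begin{equation}\label{eq:H}
\E[|Y|\varphi]\le\|Y\|_\ell\,(\E\varphi)^{1-1/\ell}\le e\,\|Y\|_\ell\max\{\E\varphi,m\}.
\end{equation}
Next, let $Y_i$ be independent centered vectors in a Euclidean space with $\sum_i\E|Y_i|^j\le j!\,vb^{j-2}$ for all integers $j\ge2$. Bernstein's inequality in Hilbert space \cite[Theorem 3.3]{Pi} gives
\begin{equation}\label{eq:B}
\Big\|\sum_iY_i\Big\|_p\le C(\sqrt{pv}+pb),\qquad p\ge1.
\end{equation}

As a first application, every $\beta$-regular sum satisfies
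\begin{equation}\label{eq:lin}
\|u\cdot W\|_p\le C(\sqrt p+\beta p).
\end{equation}
Indeed, let $Y=u\cdot\xi_i$, so that $\E Y^2\le\beta^2$. For $j\ge2$, apply the Poincar\'e inequality to truncations of $|Y|^j$, and then the Cauchy--Schwarz inequality. This gives
\[
\E Y^{2j}\le(\E|Y|^j)^2+\beta^2j^2\E Y^{2j-2}\le2\beta^2j^2\,\E Y^{2j-2}.
\]
By induction, $\E|Y|^j\le(\E Y^2\,\E Y^{2j-2})^{1/2}\le(j-1)!\,(\sqrt2\beta)^{j-2}\E Y^2$. So \eqref{eq:B} applies with $v=1$ and $b=\sqrt2\beta$.

\subsection{The coupling}

We use the F\"ollmer coupling, as in \cite[Proposition 3.1]{FK}, written in terms of an observation process (see also \cite{Ru}). For $s>0$ and a Borel function $h:\R^r\to[0,1]$, put $f(x)=\E h(x+sG)$ and
\begin{equation}\label{eq:D}
D_s(h)=\E[u\cdot(W-G/s)\,h(W+sG)]=\E[(u\cdot W)f(W)-u\cdot\nabla f(W)].
\end{equation}
The second equality is Gaussian integration by parts. The function $f$ is smooth with bounded derivatives. We say that $h$ has \emph{mass} $m$ at level $s$ if $\E h(W+sG)=m$. Let $w(s)=2s/(1+s^2)^2$, so that $\int_0^\infty w(s)\,ds=1$.

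\begin{lemma}\label{lem:rep}
There is a coupling of $W$ with $Z\sim N(0,I_r)$, not depending on $u$, with the following property. For every event $H$ of probability $m>0$, there are functions $h_s$ of mass $m$ at level $s$ such that
\begin{equation}\label{eq:rep}
\E[u\cdot(W-Z)1_H]=\int_0^\infty w(s)D_s(h_s)\,ds.
\end{equation}
Moreover, if $W$ is $\beta$-regular, then for every $s_*>0$,
\begin{equation}\label{eq:small}
\int_0^{s_*}w(s)|D_s(h_s)|\,ds\le Cm\big(s_*\sqrt\ell+\min\{1,s_*\}\beta\ell\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a standard Brownian motion independent of $W$, and let $\theta_t=tW+B_t$. The bridge $(\theta_v-v\theta_t/t)_{v\le t}$ is independent of $(W,B_t)$. Hence $a_t:=\E[W\mid\theta_v,\,v\le t]=\E[W\mid\theta_t]$. By the innovation theorem \cite[Section 7.4]{LS}, $\tilde B_t=\theta_t-\int_0^ta_v\,dv$ is a standard Brownian motion. Therefore
\[
Z=\int_0^\infty\frac{d\tilde B_t}{1+t}\sim N(0,I_r).
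\]
We have
\[
d\Big(\frac{\theta_t}{1+t}\Big)=\frac{d\tilde B_t}{1+t}+\frac{(1+t)a_t-\theta_t}{(1+t)^2}\,dt,
\qquad (1+t)a_t-\theta_t=\E[W-B_t\mid\theta_t].
\]
Since $\theta_t/(1+t)\to W$ as $t\to\infty$, it follows that
\[
W-Z=\int_0^\infty\frac{\E[W-B_t\mid\theta_t]}{(1+t)^2}\,dt,
\]
where the integral converges absolutely in $L^1$.

Substitute $t=s^{-2}$. The triple $(W,B_t,\theta_t/t)$ has the law of $(W,G/s,W+sG)$. So \eqref{eq:rep} holds with $h_s(y)=P(H\mid\theta_t/t=y)$.

By \eqref{eq:H} and \eqref{eq:lin}, $|D_s(h_s)|\le Cm(\sqrt\ell+\beta\ell+\sqrt\ell/s)$. Since $\int_0^{s_*}w(s)\,ds\le\min\{1,s_*\}$ and $w(s)/s\le2$, this gives \eqref{eq:small}.
\end{proof}

It is enough to bound the left side of \eqref{eq:rep}. Indeed, suppose that a random variable $Y$ satisfies $|\E[Y1_H]|\le\gamma m\ell^\alpha$ for all events $H$, where $m=P(H)>0$. Taking $H=\{\pm Y>x\}$ gives $P(\pm Y>x)\le\exp\{2-(x/\gamma)^{1/\alpha}\}$ for $x>0$. Hence
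\begin{equation}\label{eq:mom}
\|Y\|_p\le C_\alpha\gamma p^\alpha\quad\text{for all }p\ge1.
\end{equation}

\subsection{A Stein bound for functions of small mean}

The next lemma replaces the moment bounds for Stein kernels used in \cite{FK}. Its first step is the Poincar\'e estimate behind \cite{CFP}. Its last two steps adapt the usual proof of the level-one inequality for functions on product spaces.

\begin{lemma}\label{lem:key}
Let $W$ be $\beta$-regular. Let $f:\R^r\to[0,1]$ be smooth with bounded derivatives, and let $m=\E f(W)>0$. Suppose that $|\nabla f|\le\Lambda(f+m)$, where $\beta\Lambda\le1/6$. Then
\[
|\E[(u\cdot W)f(W)-u\cdot\nabla f(W)]|\le C\beta\Lambda m\sqrt\ell.
\]
\end{lemma}

\begin{proof}
Put
\[
f_i(x)=\E f(x+W-\xi_i),\qquad F_i=f_i(\xi_i),\qquad a=\E\nabla f(W),\qquad\zeta_i=\nabla f_i(\xi_i)-a.
\]
Then $F_i=\E[f(W)\mid\xi_i]$ has mean $m$, and $\zeta_i=\E[\nabla f(W)\mid\xi_i]-a$ has mean zero. Also, $|\nabla f_i|\le\Lambda(f_i+m)$ and $|a|\le2\Lambda m$.

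\medskip\noindent\textbf{Step 1.} Since $\sum_i\Cov(\xi_i)=I_r$, the expectation to be bounded equals
\[
\sum_i\E[(u\cdot\xi_i)\{f_i(\xi_i)-a\cdot\xi_i\}].
\]
Apply the Poincar\'e inequality to $x\mapsto f_i(x)-a\cdot x$, and use the Cauchy--Schwarz inequality twice. The absolute value of the sum is then at most
\[
\beta\sum_i\|u\cdot\xi_i\|_2\|\zeta_i\|_2\le\beta\Big(\sum_i\E|\zeta_i|^2\Big)^{1/2}.
\]
It remains to prove that
\begin{equation}\label{eq:goal}
\sum_i\E|\zeta_i|^2\le C\Lambda^2m^2\ell.
\end{equation}
Let $A_i=\{F_i>2m\}$, so that $P(A_i)\le1/2$. On $A_i$ we have $|\nabla f_i(\xi_i)|\le\frac32\Lambda F_i$ and $|\zeta_i|\le\frac52\Lambda F_i$. On $A_i^c$ we have $|\zeta_i|\le5\Lambda m$.

\medskip\noindent\textbf{Step 2.} Let $\varphi_i=(F_i-2m)_+$. Since $(\E\varphi_i)^2\le P(A_i)\E\varphi_i^2$, we have $\E\varphi_i^2\le2\Var\varphi_i$. The Poincar\'e inequality, applied to smooth approximations of $(f_i-2m)_+$, gives $\Var\varphi_i\le\frac94\beta^2\Lambda^2\E[F_i^21_{A_i}]$. Therefore
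\[
\E[F_i^21_{A_i}]\le2\E\varphi_i^2+8m^2P(A_i)\le\tfrac14\E[F_i^21_{A_i}]+8m^2P(A_i).
\]
It follows that $\E[|\zeta_i|^21_{A_i}]\le C\Lambda^2m^2P(A_i)$.

\medskip\noindent\textbf{Step 3.} Put $\nu=\sum_iP(A_i)$ and $N=\sum_i\{1_{A_i}-P(A_i)\}$. By \eqref{eq:H} and \eqref{eq:B},
\[
m\nu\le\sum_i\E[(F_i-m)1_{A_i}]=\E[f(W)N]\le Cm(\sqrt{\ell\nu}+\ell).
\]
Hence $\nu\le C\ell$, and Step 2 gives $\sum_i\E[|\zeta_i|^21_{A_i}]\le C\Lambda^2m^2\ell$.

\medskip\noindent\textbf{Step 4.} Put $v=\sum_i\E[|\zeta_i|^21_{A_i^c}]$ and $Y_i=\zeta_i1_{A_i^c}-\E[\zeta_i1_{A_i^c}]$. The $Y_i$ are independent and centered, with $|Y_i|\le10\Lambda m$ and $\sum_i\E|Y_i|^2\le v$. Moreover,
\[
\E[\nabla f(W)\cdot Y_i]=\E[\zeta_i\cdot Y_i]=\E[|\zeta_i|^21_{A_i^c}].
\]
Using \eqref{eq:H} and \eqref{eq:B} once more, we obtain
\[
v=\E\Big[\nabla f(W)\cdot\sum_iY_i\Big]\le\Lambda\,\E\Big[\{f(W)+m\}\Big|\sum_iY_i\Big|\Big]\le C\Lambda m(\sqrt{\ell v}+\ell\Lambda m).
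\]
Hence $v\le C\Lambda^2m^2\ell$. Together with Step 3, this proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:c1}}

Let $h$ have mass $m$ at level $s$, and let $f(x)=\E h(x+sG)$. For a unit vector $v$ we have $v\cdot\nabla f(x)=s^{-1}\E[(v\cdot G)h(x+sG)]$ and $\|v\cdot G\|_\ell\le\sqrt\ell$. So \eqref{eq:H} gives $|\nabla f|\le\Lambda(f+m)$ with $\Lambda=e\sqrt\ell/s$.

If $s\ge s_*:=17\beta\sqrt\ell$, then $\beta\Lambda\le1/6$, and Lemma \ref{lem:key} gives $|D_s(h)|\le C\beta m\ell/s$. Since $\int_0^\infty w(s)s^{-1}ds<\infty$, combining this with \eqref{eq:rep} and \eqref{eq:small} yields
\begin{equation}\label{eq:first}
|\E[u\cdot(W-Z)1_H]|\le C\beta m\ell
\end{equation}
for every event $H$ of probability $m$. The theorem follows from \eqref{eq:mom}.\qed

\subsection{Proof of Theorem \ref{thm:c2}}

Now $\xi_i=X_i/\sqrt n$, where the $X_i$ are i.i.d., isotropic and log-concave. By \eqref{eq:kls}, $W$ is $\beta$-regular with $\beta^2=\varpi_*/n$.

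We first record a moment bound for the semigroup Stein kernel. For this kernel see \cite[Section 3.2]{FK}, and for related $L^p$ estimates see \cite{AH}.

\begin{lemma}\label{lem:sk}
Let $X$ be isotropic and log-concave, and let $v$ be a unit vector. There is a random vector $\tau$, jointly distributed with $X$, such that $\|\tau\|_p\le Cp$ for all $p\ge2$ and
\[
\E[(v\cdot X)\varphi(X)]=\E[\tau\cdot\nabla\varphi(X)]
\]
for all $C^1$ functions $\varphi$ with bounded gradient. In particular, $\E\tau=v$.
\end{lemma}

\begin{proof}
Suppose first that $X$ has a density $e^{-\psi}$, where $\psi$ is smooth and its Hessian lies between two positive multiples of $I_r$. Let $(T_t)$ be the semigroup generated by $\Delta-\nabla\psi\cdot\nabla$, and let $\chi(x)=v\cdot x$. We use three standard facts \cite[Chapters 3 and 4]{BGL}. Convexity of $\psi$ gives $|\nabla T_t\chi|\le1$. The spectral gap \eqref{eq:kls} gives $\|\nabla T_t\chi(X)\|_2\le e^{-t/\varpi_*}$. Finally,
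\[
\E[\chi(X)\varphi(X)]=\int_0^\infty\E[\nabla T_t\chi(X)\cdot\nabla\varphi(X)]\,dt.
\]
The first two facts imply $\|\nabla T_t\chi(X)\|_p\le e^{-2t/(p\varpi_*)}$. So $\tau=\int_0^\infty\nabla T_t\chi(X)\,dt$ satisfies the identity, and $\|\tau\|_p\le p\varpi_*/2$.

Every isotropic log-concave law is a weak limit of isotropic laws of this kind \cite[Section 2]{BKL}. The corresponding pairs $(X,\tau)$ have uniformly bounded moments of every order. Any subsequential limit in law therefore has the required properties.
\end{proof}

By \eqref{eq:mom}, it suffices to prove that every event $H$ of probability $m$ satisfies
\begin{equation}\label{eq:aim}
|\E[u\cdot(W-Z)1_H]|\le C_k\,m\,\ell^{k/2}n^{-(k-1)/2}.
\end{equation}
Let $c_k\in(0,1)$ be a small constant, to be fixed below. If $\ell>c_kn$, then \eqref{eq:aim} follows from \eqref{eq:first}. So assume $\ell\le c_kn$, and put $s_*=(\ell/n)^{(k-1)/2}$. By \eqref{eq:small}, the levels $s\le s_*$ contribute at most $Cms_*\sqrt\ell$ to \eqref{eq:rep}, which is of the required order. It remains to show that
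\begin{equation}\label{eq:aim2}
|D_s(h)|\le C_k\,m\,\ell^{k/2}n^{-(k-1)/2}
\end{equation}
whenever $s\ge s_*$ and $h$ has mass $m$ at level $s$.

\medskip\noindent\textbf{Step 1: scores.} Let $U$ be a random vector that has an independent non-degenerate Gaussian summand, and let $q$ be its density. Put $S_U=\nabla\log q(U)$ and $\mathcal I(U)=\sup_{|v|=1}\|v\cdot S_U\|_\ell$. For every bounded Borel function $h_0$,
\begin{equation}\label{eq:score}
\nabla_x\E h_0(x+U)=-\E[h_0(x+U)S_U].
\end{equation}

Let $N=\lfloor(n-1)/k^2\rfloor$. Since $n\ge2/c_k$, we have $N\ge n/(2k^2)$ if $c_k$ is small enough. Let $V$ be the sum of a block of $N$ of the $\xi_i$, independent of $U$. Fix a unit vector $v$. Attach vectors $\tau_i$ to the summands of the block by Lemma \ref{lem:sk}, independently of each other and of $U$, and let $T=n^{-1}\sum_i(\tau_i-v)$. By \eqref{eq:B} and \eqref{eq:lin},
\[
\|T\|_\ell\le C\sqrt{\ell/n},\qquad\|v\cdot V\|_\ell\le C\sqrt\ell.
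\]
Lemma \ref{lem:sk} gives $\E[(v\cdot V)\varphi(V)]=\E[(Nv/n+T)\cdot\nabla\varphi(V)]$. Take $\varphi(x)=\E h_0(x+U)$, and use \eqref{eq:score} for both $U$ and $V+U$. Since $h_0$ is arbitrary, we obtain
\[
-\frac Nn\,v\cdot S_{V+U}=\E[v\cdot V+T\cdot S_U\mid V+U].
\]
As $T$ and $S_U$ are independent, it follows that
\begin{equation}\label{eq:iter}
\mathcal I(V+U)\le C_k\big\{\sqrt\ell+\sqrt{\ell/n}\;\mathcal I(U)\big\}.
\end{equation}

Start from $U=sG/\sqrt k$, for which $\mathcal I(U)\le\sqrt{k\ell}/s$, and add $k-1$ blocks one at a time. By \eqref{eq:iter}, the resulting vector has $\mathcal I\le C_k\sqrt\ell\,(1+s_*/s)\le C_k\sqrt\ell$. Using $k(k-1)$ disjoint blocks in $\{2,\dots,n\}$, we can therefore write
\[
W-\xi_1+sG\overset{d}{=}U_1+\dots+U_k+U_0,
\]
where the terms are independent and $\mathcal I(U_a)\le C_k\sqrt\ell$ for $1\le a\le k$.

\medskip\noindent\textbf{Step 2: derivatives.} Let $f_1(x)=\E h(x+W-\xi_1+sG)$, so that $\E f_1(\xi_1)=m$. Applying \eqref{eq:score} to $U_1,\dots,U_j$ in turn gives
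\[
\nabla^jf_1(x)=(-1)^j\,\E[h(x+U_1+\dots+U_k+U_0)\,S_{U_1}\otimes\dots\otimes S_{U_j}],\qquad 1\le j\le k.
\]
For any linear map $M$, Minkowski's inequality in $L^{\ell/2}$ gives $\|MS_U\|_\ell\le\mathcal I(U)|M|$. By independence and induction on $j$, every tensor $M$ of order $j$ then satisfies
\[
\|\langle M,S_{U_1}\otimes\dots\otimes S_{U_j}\rangle\|_\ell\le|M|\prod_{a=1}^j\mathcal I(U_a).
\]
Hence \eqref{eq:H} yields
\begin{equation}\label{eq:der}
|\nabla^jf_1|\le C_k\ell^{j/2}(f_1+m),\qquad1\le j\le k.
\end{equation}
The case $j=1$ and the Poincar\'e inequality give
\[
\E f_1(\xi_1)^2\le m^2+C_k\frac\ell n\{\E f_1(\xi_1)^2+m^2\}.
\]
The constants so far do not depend on $c_k$. We now fix $c_k$ so small that this inequality forces $\E f_1(\xi_1)^2\le3m^2$. Then \eqref{eq:der} gives $\|\nabla^kf_1(\xi_1)\|_2\le C_km\ell^{k/2}$.

\medskip\noindent\textbf{Step 3: moment matching.} This step is in the spirit of \cite{Fa}. By \eqref{eq:D} and exchangeability, $D_s(h)=n\mathcal D(f_1)$, where
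\[
\mathcal D(\varphi)=\E[(u\cdot\xi_1)\varphi(\xi_1)-n^{-1}u\cdot\nabla\varphi(\xi_1)].
\]
The functional $\mathcal D$ vanishes on polynomials of degree at most $k-1$, because the moments of $\xi_1$ up to order $k$ are those of $N(0,I_r/n)$.

Choosing homogeneous parts from the top degree downwards, we find a polynomial $\Pi$ of degree at most $k-1$ such that $\E\nabla^j(f_1-\Pi)(\xi_1)=0$ for $1\le j\le k-1$. Then $\mathcal D(f_1)=\E[(u\cdot\xi_1)(f_1-\Pi)(\xi_1)]$. Applying \eqref{eq:kls} $k$ times gives
\[
\Var\{(f_1-\Pi)(\xi_1)\}\le\beta^{2k}\|\nabla^kf_1(\xi_1)\|_2^2.
\]
Thus $|D_s(h)|\le\sqrt n\,\beta^kC_km\ell^{k/2}$, which is \eqref{eq:aim2}.\qed

\section{Proof of Proposition \ref{prop:lower}}\label{sec:4}

In both examples the coordinates of $X_1$ are i.i.d.\ with unit variance. Let $F$ be the distribution function of $W_1$, and put $x_d=\max\{3,\sqrt L\}$. We claim that if
\begin{equation}\label{eq:ratio}
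1-F(x)\ge(1+\eta)\bar\Phi(x)\quad\text{for some }x\in[3,x_d]\text{ and }\eta>0,
\end{equation}
then $\rho(W,Z)\ge c\min\{1,\eta\}$.

Indeed, let $d'=\min\{d,\lfloor1/\bar\Phi(x)\rfloor\}$. Since $\bar\Phi(x)\ge ce^{-x^2}$, we have $c\le d'\bar\Phi(x)\le1$. In particular $\Phi(x)^{d'}\ge1/4$. Also, $F(x)\le\Phi(x)\{1-\eta\bar\Phi(x)\}$. The set $(-\infty,x]^{d'}\times\R^{d-d'}$ is an increasing limit of rectangles, so
\[
\rho(W,Z)\ge\Phi(x)^{d'}-F(x)^{d'}\ge\tfrac14(1-e^{-c\eta}),
\]
which proves the claim.

\begin{proof}[Proof of (i)]
Let $\alpha=4/\varpi\le1$. Give each coordinate the law of $(\Gamma-\alpha)/\sqrt\alpha$, where $\Gamma$ is a gamma variable with shape $\alpha$ and scale $1$. This law is log-concave when $\alpha=1$.

The density of $\Gamma$ dominates its tail function, because the ratio of tail to density at $y>0$ is $\int_0^\infty(1+t/y)^{\alpha-1}e^{-t}dt\le1$. If $h(0)=0$, integration by parts therefore gives $\E h(\Gamma)^2\le2\E|h(\Gamma)h'(\Gamma)|$. Hence $\Var h(\Gamma)\le4\E h'(\Gamma)^2$, and $(P_\varpi)$ follows by scaling and tensorization.

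The variable $W_1$ is a standardized gamma variable with shape $\nu=4n/\varpi$. If $\nu<9$, then $W_1>-3$ a.s., so $\rho(W,Z)\ge\Phi(-3)$. Suppose $\nu\ge9$, and let $e^{R(x)}\phi(x)$ be the density of $W_1$. Stirling's formula and differentiation give
\[
R(0)\ge-\frac1{12\nu},\qquad R'(x)=\frac{x^2-1}{\sqrt\nu+x}.
\]
So $R$ increases on $[1,\infty)$, and for $3\le x\le\sqrt\nu$,
\[
R(x)\ge\frac1{\sqrt\nu}\Big(\frac{x^3}6-x-\frac1{36}\Big)\ge\frac{x^3}{20\sqrt\nu}.
\]
Thus \eqref{eq:ratio} holds with $x=\min\{x_d,\sqrt\nu\}$ and $\eta=x^3/(20\sqrt\nu)\ge c\min\{1,\sqrt{L^3/\nu}\}$.
\end{proof}

\begin{proof}[Proof of (ii)]
Give each coordinate the Laplace law with unit variance. Then $W_1$ has the law of $\sqrt V\,Z_1$, where $V$ is the mean of $n$ standard exponential variables and is independent of $Z_1\sim N(0,1)$. This law is not normal, so the assertion holds for each fixed $n$, uniformly in $d$. We may therefore assume that $n$ exceeds a large universal constant.

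Let $x=x_d$ and $\psi(v)=\bar\Phi(x/\sqrt v)$. Then $\psi$ is increasing, and
\[
\psi'(1)=\frac{x\phi(x)}2,\qquad\psi''(v)=\psi'(v)\,\frac{x^2-3v}{2v^2}.
\]
So $\psi$ is convex on $(0,2]$, and $\psi''\ge\psi'(1)x^2/24$ on $[1,2]$. Since $\E V=1$, we obtain
\[
1-F(x)-\bar\Phi(x)=\E\psi(V)-\psi(1)\ge\psi'(1)\Big\{\frac{x^2}{48}\E[(V-1)^21_{\{1\le V\le2\}}]-\E[(V-1)1_{\{V>2\}}]\Big\}.
\]
As $n\to\infty$, the first expectation in braces is asymptotic to $1/(2n)$, while the second is at most $\E(V-1)^4=O(n^{-2})$. Since $\phi(x)\ge x\bar\Phi(x)$, \eqref{eq:ratio} holds with $\eta=cx^4/n\ge cL^2/n$.
\end{proof}

\end{document}
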